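\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A sharp and global Bour's theorem for invariant surfaces in three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A05, 53C30, 53C42}
\keywords{Bour's theorem, invariant surfaces, helicoidal surfaces, BCV-spaces, rigidity.}

\begin{abstract}
We prove that, in any Riemannian three-manifold, an invariant surface with compact profile curve and no asymptotic orbit has exactly a two-parameter family of invariant isometric deformations, up to congruence. One nondegenerate asymptotic orbit leaves exactly one parameter. In every simply connected homogeneous three-manifold, a generic invariant surface has exactly $\max\{2-j,0\}$ parameters, where $j$ counts the values of the length of the Killing field on the asymptotic orbits. In the Bianchi-Cartan-Vranceanu spaces and in hyperbolic space, every invariant surface is globally isometric to a rotation surface, and it can be bent into one if no orbit is asymptotic. The metrics which occur are characterized by a single inequality.
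\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A surface of $\R^3$ is helicoidal if it is preserved by a one-parameter group of screw motions. In suitable coordinates, called natural parameters, its metric is $du^2+U(u)^2dt^2$ and the $t$-curves are the orbits. In 1862 Bour \cite{bour} found a two-parameter family of helicoidal surfaces with this metric, some of which are rotation surfaces. Do Carmo and Dajczer \cite{DD} used this family to classify the helicoidal surfaces of constant mean curvature.

Bour's theorem was carried over to the space forms by Ord\'o\~nez (see the account in \cite{DOP}), and to $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$ by S\'a Earp and Toubiana \cite{ET}; see also \cite{CL}, and \cite{E} for parabolic and hyperbolic screw motions. Caddeo, Onnis and Piu \cite[Theorem 3.1]{COP} obtained explicit formulas for a two-parameter family of isometric helicoidal surfaces in each Bianchi-Cartan-Vranceanu (BCV) space. Hattori, Honda and Morimoto \cite{HHM} treated surfaces with singularities in $\R^3$. The most general result we know of is that of Domingos, Onnis and Piu \cite{DOP}, who give a \emph{one}-parameter family for invariant surfaces in an arbitrary three-manifold.

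The constructions of \cite{COP} and \cite{DOP} are local, and they involve a square root whose radicand vanishes on the orbits that are asymptotic curves. Our purpose is to determine the true number of parameters, and to decide what remains valid for a whole surface.

Section~\ref{s2} reduces the problem to the study of curves in a three-dimensional space of pointed orbits. In Section~\ref{s3} we show that Bour's \emph{two} parameters are present in every Riemannian three-manifold, and that there are no others, when no orbit is asymptotic (Theorem~\ref{two}). Exactly one parameter survives across a nondegenerate asymptotic orbit (Theorem~\ref{one}).

In Section~\ref{s4} we prove a global form of the theorem of \cite{COP}, for all one-parameter groups of isometries of the BCV-spaces and of $\mathbb H^3$ (Theorem~\ref{global}). On an arbitrary interval, $du^2+U^2dt^2$ is the metric of an invariant surface if and only if it is the metric of a rotation surface, and this happens if and only if
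\[
U'^2+\kappa U^2\le C\,(1+|\tau|\,U)\quad\text{for some constant }C.
\]
If no orbit is asymptotic, the whole surface can be bent into a rotation surface. Even for a helicoidal surface, the bending may have to pass through surfaces that are not helicoidal (Example~\ref{nil}).

Finally, in Section~\ref{s5} we compute the number of parameters of a generic invariant surface in all simply connected homogeneous three-manifolds (Theorem~\ref{generic}). In particular, every BCV-space contains an open set of helicoidal surfaces which have no invariant bending. Thus the hypotheses on asymptotic orbits in Sections~\ref{s3} and~\ref{s4} cannot be dropped.

\section{Invariant surfaces and the space of pointed orbits}\label{s2}

\subsection{Arbitrary three-manifolds}
Let $N$ be a connected oriented Riemannian three-manifold, $G$ its group of orientation preserving isometries, and $\g$ the Lie algebra of complete Killing fields. Everything is smooth, and \emph{congruent} means equivalent under $G$.

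For a positive function $U$ on an interval $I$, let $\Sigma_U$ be $I\times\R$ with the metric $du^2+U(u)^2dt^2$. An \emph{invariant immersion} is an isometric immersion $f:\Sigma_U\to N$ with $f_t=X\circ f$ for some $X\in\g$, its \emph{generator}. Thus $f(u,t)=\phi_t(\gamma(u))$, where $\phi_t$ is the flow of $X$ and $\gamma$ is a unit speed curve orthogonal to $X$. Any surface $\phi_t(c(s))$ with $c'$ and $X$ independent takes this form after we slide the profile curve $c$ along the orbits and reparametrize it. If the Gauss curvature $-U''/U$ is not constant, the only Killing fields of $\Sigma_U$ are the multiples of $\partial_t$, so nothing is lost by prescribing the orbits.

A Killing field which vanishes on a surface is zero. Hence $X$ is determined by its values at finitely many points of the surface, and it depends continuously on $f$.

Let $n=(X/|X|)\times f_u$ be the unit normal and put
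\[
\ell(u)=\langle\nabla_XX,n\rangle .
\]
An orbit is \emph{asymptotic} if $\ell=0$ on it, and it is then \emph{simple} if $\ell'\ne0$. It is \emph{geodesic} if $\nabla_XX=0$ on it; geodesic orbits are asymptotic. Replacing $t$ by $-t$ changes the sign of $\ell$.

We measure closeness of immersions in the $C^2$ topology on compact sets. A \emph{bending} is a continuous path of invariant immersions of $\Sigma_U$. For compact $I$, we say that $f$ \emph{has exactly $d$ parameters} if there is a smooth family $f_\varepsilon$ of pairwise non-congruent invariant immersions of $\Sigma_U$, with $\varepsilon$ near $0\in\R^d$ and $f_0=f$, such that every invariant immersion close to $f$ is congruent to an $f_\varepsilon$ with $\varepsilon$ close to $0$. If $d=0$, we call $f$ \emph{rigid}. The isometries of $\Sigma_U$ are then translations in $t$ up to finite index, so allowing reparametrizations or orientation reversing isometries would identify only finitely many classes with a given one.

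The group $G$ acts on
\[
\widetilde\Pp=\{(X,q)\in\g\times N:\ \nabla_XX(q)\neq0\}.
\]
The action is proper, because it is proper on $N$. It is free, because an element fixing $(X,q)$ fixes the nonzero orthogonal vectors $X(q)$ and $\nabla_XX(q)$. Therefore $\Pp=\widetilde\Pp/G$ is a manifold of dimension \emph{three}, whatever the dimension of $G$, and $\widetilde\Pp\to\Pp$ is a principal bundle. With gradients taken on $N$, put
\[
\omega=|X|,\qquad W=|\nabla\omega|,\qquad k=\frac W\omega,\qquad e_1=\frac{\nabla\omega}{W},\qquad e_2=\frac X\omega\times e_1 .
\]
Since $\nabla_XX=-\omega We_1$, the function $k$ is the curvature of the orbits. All these objects are $G$-invariant and descend to $\Pp$, where $e_2$ may vanish. We have $e_1\omega=W>0$ and $e_2\omega=0$.

\begin{lem}\label{curves}
The congruence classes of invariant immersions of $\Sigma_U$ without geodesic orbits correspond bijectively to the pairs $\Gamma:I\to\Pp$, $\sigma:I\to\R/2\pi\mathbb Z$ such that
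\begin{equation}\label{basic}
\Gamma'=\cos\sigma\,e_1+\sin\sigma\,e_2,\qquad \omega(\Gamma)=U .
\end{equation}
Smooth families of pairs, parametrized by a ball, come from smooth families of immersions. Moreover,
\begin{equation}\label{angle}
U'=W\cos\sigma,\qquad \ell=UW\sin\sigma .
\end{equation}
\end{lem}

\begin{proof}
Given $f$, let $\Gamma=[X,\gamma]$ and let $\sigma$ be the angle from $e_1$ to $\gamma'$. Then \eqref{basic} and \eqref{angle} follow from the definitions. Conversely, $\cos\sigma(u)e_1+\sin\sigma(u)e_2$ is a $G$-invariant time-dependent field on the principal bundle. So $\Gamma$ lifts to an integral curve $(X,\gamma)$ on all of $I$, unique up to $G$. Here $X$ is constant, and $\phi_t(\gamma(u))$ is the required immersion. For families, lift the initial points smoothly.
\end{proof}

Write $\nabla_ZX=\Omega\times Z$. As $\nabla_XX=\Omega\times X$, we have $\Omega\perp e_1$, hence $\langle\nabla_{e_1}X,\nabla_{e_2}X\rangle=0$. Polarizing the identity $\frac12\operatorname{Hess}\omega^2(Z,Z)=|\nabla_ZX|^2-\langle R(Z,X)X,Z\rangle$ gives $\omega\,e_2W=-\omega^2\Ric(e_1,e_2)$, that is,
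\begin{equation}\label{ricci}
e_2k=-\Ric(e_1,e_2).
\end{equation}

\subsection{BCV-spaces and space forms}\label{bcv}
We use the complete simply connected models $\E$ of the BCV-spaces; see \cite{Da}. They fibre over the surface $\mathbb M^2(\kappa)$ of curvature $\kappa$, and the unit vertical field satisfies $\nabla_ZE_3=\tau Z\times E_3$. We reserve the symbol $\E$ for the case
\[
\delta:=\kappa-4\tau^2\neq0 ,
\]
and treat $\R^3$, $\mathbb S^3$ and $\mathbb H^3$ separately. \emph{For a space form, $\kappa$ denotes the sectional curvature and $\tau=0$.} A Killing field is \emph{helicoidal} if it generates screw motions about a fibre of $\E$, or about a geodesic of a space form. It is \emph{rotational} if it vanishes on its axis. We use the same words for the immersions it generates. Put $p=\omega^2$ and $Q=|\nabla_XX|^2=pW^2$, so that on every invariant surface
\begin{equation}\label{ellQ}
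\ell^2=Q-U^2U'^2 .
\end{equation}

In a space form we have $\nabla_Z\Omega=\kappa X\times Z$. Hence $A=|\Omega|^2+\kappa p$ and $b=\langle\Omega,X\rangle$ are constant on $N$, and
\begin{equation}\label{Qsf}
Q(p;A,b)=(A-\kappa p)\,p-b^2 .
\end{equation}
The vectors $X(q),\Omega(q)$ are arbitrary and determine $X$. So $(p,A,b)$ identifies $\Pp$ with the open set $\{p>0,\ Q>0\}$ of $\R^3$.

In $\E$, every Killing field commutes with $E_3$. This says that $\Omega\times E_3=\tau X\times E_3$, so $\Omega=\tau X+DE_3$ for a function $D$. Put $v=\langle X,E_3\rangle$ and $y=|X\times E_3|$, so that $p=y^2+v^2$. The field $X$ projects to a Killing field $Y$ of $\mathbb M^2(\kappa)$, for which $\nabla Y=\rho J$ and $\nabla\rho=\kappa JY$, where $J$ is the rotation by $\pi/2$. Comparing the horizontal parts of $\nabla X$ and $\nabla Y$ gives $D=\rho-2\tau v$. It follows that
\begin{equation}\label{grad}
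\nabla p=-2\nabla_XX=2D\,X\times E_3,\qquad \nabla v=-2\tau\,X\times E_3,\qquad \nabla D=-\delta\,X\times E_3 .
\end{equation}
Thus the following quantities are constant on $N$:
\begin{equation}\label{const}
A=D^2+\delta p,\qquad b=v-\frac{2\tau}{\delta}D=\frac{\kappa v-2\tau\rho}{\delta},\qquad \rho^2+\kappa y^2=\frac{\kappa A}{\delta}-\delta b^2 .
\end{equation}
Since $\dim\g=4$, the data $X(q),D(q)$ are arbitrary and determine $X$. The stabilizer of $q$ in $G$ consists of the rotations about $E_3$ and of the half-turns about horizontal axes, and the latter change the signs of $v$ and $D$. As $Q=D^2y^2$, each point of $\Pp$ has a representative with $D>0$. With this normalization $(p,A,b)$ identifies $\Pp$ with the open set $\{A>\delta p,\ Q>0\}$, where
\begin{equation}\label{Qe}
Q(p;A,b)=D^2(p-v^2),\qquad D=\sqrt{A-\delta p},\qquad v=b+\frac{2\tau}{\delta}D .
\end{equation}
Up to a positive constant factor, $D^2$ is the function $\Delta$ of \cite{COP}. In the space forms as well as in $\E$, the constancy of $A$ and $b$ gives
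\begin{equation}\label{fields}
e_1=2\sqrt Q\,\partial_p,\qquad e_2=0\qquad\text{on }\Pp .
\end{equation}

\section{A Bour's type theorem in arbitrary three-manifolds}\label{s3}

In this section $N$ is arbitrary and $I$ is compact.

\begin{thm}\label{two}
An invariant immersion $f:\Sigma_U\to N$ without asymptotic orbits has exactly two parameters. More precisely, for any $u_0\in I$ the map $f\mapsto\Gamma(u_0)$ identifies the congruence classes of invariant immersions with $\ell>0$ with an open subset of the surface $\{\omega=U(u_0)\}\subset\Pp$.
\end{thm}

\begin{proof}
The level set is a smooth surface because $e_1\omega>0$. By Lemma~\ref{curves}, an immersion with $\ell>0$ gives a solution of
\begin{equation}\label{ode}
\Gamma'=\frac{U'}{W}\,e_1+\sqrt{1-\frac{U'^2}{W^2}}\;e_2 ,
\end{equation}
which is a smooth differential equation on the open subset $\{W>|U'|\}$ of $I\times\Pp$. Conversely, a solution of \eqref{ode} satisfies $\omega(\Gamma)'=U'$, so it satisfies \eqref{basic} if $\omega(\Gamma(u_0))=U(u_0)$. Since $I$ is compact, the initial values whose solution is defined on all of $I$ form an open set, and the solution depends smoothly on them. Finally, the condition $\ell>0$ is open, and the case $\ell<0$ follows by reversing $t$.
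\end{proof}

\begin{rem}
For the multiples of a fixed Killing field, \eqref{ode} is the equation integrated in \cite[Section 4]{DOP}, where the parameter is the multiple. Letting both the field and the initial point vary, and dividing by $G$, yields the second parameter and shows that the family is complete. For instance, the theorem applies to $\mathrm{Sol}_3$ and to manifolds with $\dim G=1$.
\end{rem}

At an asymptotic orbit, \eqref{ode} has a folded singularity of the kind studied by Davydov \cite{Dav}. We say that an asymptotic orbit $u=u_0$ is \emph{nondegenerate} if it is interior, simple and not geodesic, if $dk\ne0$ at $\Gamma(u_0)\in\Pp$, and if
\[
\nu:=\frac{U^2\,e_2k}{\ell'}(u_0)=-\frac{U^2\Ric(f_u,n)}{\ell'}(u_0)
\]
is not a positive integer. In $\E$ and in the space forms the last two conditions always hold. Indeed $\nu=0$ by \eqref{fields}, and $k=\sqrt Q/p$ has nonzero derivative with respect to $D$ at fixed $(p,v)$, respectively with respect to $A$ at fixed $(p,b)$.

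We need the smooth version of a classical lemma of Briot and Bouquet.

\begin{lem}\label{BB}
Let $\Phi(x,w,\varepsilon)\in\R^n$ be smooth near a zero $(0,w_0,0)\in\R\times\R^n\times\R$ at which $\partial_w\Phi$ has no eigenvalue in $\{0,1,2,\dots\}$. For small $\varepsilon$, the equation $xw'=\Phi(x,w,\varepsilon)$ has exactly one germ at $x=0$ of a smooth solution with $w(0)$ near $w_0$. This solution is smooth in $(x,\varepsilon)$ and depends continuously on $\Phi$ in the $C^\infty$ topology.
\end{lem}

\begin{proof}
The implicit function theorem determines $w(0)=w_0(\varepsilon)$. The substitution $w=w_0(\varepsilon)+xw_1$ gives $xw_1'=-w_1+\Phi/x$. The right-hand side is smooth, and at $x=0$ it is affine in $w_1$ with invertible matrix $\partial_w\Phi-\mathrm{Id}$. So $w_1(0)$ is determined, and we have an equation of the same kind with all eigenvalues lowered by one. After finitely many steps they all have negative real part. Then the field $x\partial_x+\Phi\,\partial_w$ has a hyperbolic zero whose unstable manifold is a graph over the $x$-axis. This graph is a smooth solution, and every solution through the zero lies in it. The remaining assertions are the usual dependence of unstable manifolds on the field.
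\end{proof}

\begin{thm}\label{one}
If $f:\Sigma_U\to N$ has a single asymptotic orbit, and this orbit is nondegenerate, then $f$ has exactly one parameter. If $f$ has several asymptotic orbits, all nondegenerate, then two invariant immersions close to $f$ which are congruent over a subinterval are congruent.
\end{thm}

\begin{proof}
Let $u_0$ be a nondegenerate asymptotic orbit. Near $\Gamma(u_0)$ choose coordinates $(s,z)\in\R\times\R^2$ on $\Pp$ with $s=\omega$ and $e_1=W\partial_s$. Then $e_2=W\,V(s,z)\cdot\partial_z$ for some $V$. Since $U'(u_0)=\pm W\neq0$, we can use $s=U(u)$ as the parameter. With $h=\tan\sigma$, the system \eqref{basic} becomes
\begin{equation}\label{fold}
z'=hV(s,z),\qquad h^2=F(s,z):=\frac{W(s,z)^2}{U'(u(s))^2}-1 .
\end{equation}
Differentiation gives
\begin{equation}\label{fold2}
2hh'=F_s+h\,F_z\cdot V .
\end{equation}
So the asymptotic orbits of all solutions lie in $\mathcal S=\{F=F_s=0\}$.

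Let $\lambda\ne0$ be the value of $dh/ds$ for $f$ at $u_0$. At this point $d\ell/du=UW^2\lambda$ and $F_z\cdot V=2e_2W/W^2$. Together with the derivative of \eqref{fold2}, this gives
\begin{equation}\label{values}
F_z\cdot V=2\lambda\nu,\qquad F_{ss}=2\lambda^2(1-\nu)\neq0 .
\end{equation}
The function $k$ is invariant under rescaling of $X$, and rescaling is transverse to the levels of $\omega$. Hence $dk\ne0$ implies $F_z\ne0$. Therefore $\mathcal S$ is a regular curve $(s(\varepsilon),z(\varepsilon))$ near $\Gamma(u_0)$.

To find the solutions which have $h=0$ at a point of $\mathcal S$, put $x=s-s(\varepsilon)$, $z=z(\varepsilon)+x\zeta$ and $h=xw$. For $w$ near $\lambda$, \eqref{fold} is equivalent to
\[
x\zeta'=-\zeta+xwV,\qquad xw'=-w+\frac12F_z\cdot V+\frac1{2w}\,\frac{F_s}{x}.
\]
Here $F_s/x$ is smooth in $(x,\zeta,\varepsilon)$ and equals $F_{ss}+F_{sz}\cdot\zeta$ at $x=0$. By \eqref{values}, the right-hand side vanishes at $x=\varepsilon=0$, $(\zeta,w)=(0,\lambda)$. Its Jacobian in $(\zeta,w)$ there is triangular, with eigenvalues $-1$, $-1$ and $\nu-2$. By Lemma~\ref{BB}, for each small $\varepsilon$ there is exactly one smooth solution with $w(0)$ near $\lambda$, and for $\varepsilon=0$ it is the given one.

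If $u_0$ is the only asymptotic orbit, these solutions extend to $I$ by \eqref{ode}, with the appropriate sign of the root on each side. They are pairwise non-congruent, since their asymptotic orbits are different points of $\Pp$. For any invariant immersion close to $f$, the function $h$ has a zero near $u_0$ with derivative near $\lambda$. So it agrees with a member of the family near this zero, and then everywhere, by uniqueness for \eqref{ode}.

For the last assertion, two solutions which agree on a subinterval agree up to the next asymptotic orbit. There they determine the same point of $\mathcal S$, so they also agree beyond it.
\end{proof}

\section{Global deformation into rotation surfaces}\label{s4}

Now $N$ is $\E$ or a space form, and $I$ is any interval, so that complete surfaces are included. Call $(A,b)$ \emph{admissible} if
\begin{equation}\label{adm}
Q(U^2;A,b)>U^2U'^2\quad\text{on }I .
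\end{equation}
In $\E$ this includes the requirement $A>\delta U^2$. By \eqref{fields}, the solutions of \eqref{ode} on $I$ with $\omega(\Gamma)=U$ are exactly the curves $\Gamma=(U^2,A,b)$ with $(A,b)$ admissible. Lemma~\ref{curves} therefore gives the following description.

\begin{prop}\label{moduli}
The congruence classes of invariant immersions of $\Sigma_U$ with $\ell>0$ correspond bijectively to the admissible pairs. Smooth paths of admissible pairs come from smooth bendings.
\end{prop}

\begin{thm}\label{global}
Let $N$ be $\E$ or a space form.
\begin{enumerate}
\item The following conditions are equivalent: $\Sigma_U$ has an invariant immersion in $N$; it has a rotational immersion in $N$; there is a constant $C$ such that
\begin{equation}\label{growth}
U'^2+\kappa U^2\le C\,(1+|\tau|\,U)\quad\text{on }I .
\end{equation}
When they hold, $\Sigma_U$ has a one-parameter family of non-congruent rotational immersions. If also $\inf U>0$, these belong to a two-parameter family of non-congruent helicoidal immersions.
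\item Every invariant immersion without asymptotic orbits is joined to a rotational immersion by a smooth bending of all of $\Sigma_U$, along which no orbit becomes asymptotic.
\item If $I$ is compact, the congruence classes of invariant immersions with $\ell>0$ form a surface diffeomorphic to $\R^2$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Necessity of \eqref{growth}.} In a space form, \eqref{ellQ} and \eqref{Qsf} give $U'^2+\kappa U^2\le A$. In $\E$, whatever the sign of $D$, we have
\begin{equation}\label{key}
U'^2+\kappa U^2\le \frac Qp+\kappa p=A+4\tau^2p-\frac{v^2D^2}{p},\qquad p=U^2 .
\end{equation}
This suffices if $\tau=0$. It also suffices if $\kappa>0$, because then $\rho$, $y$ and $v$ are bounded by \eqref{const}. Otherwise $\delta<0$, and as $p\to\infty$ we have $D^2/p=-\delta+O(1/p)$ and $v^2=-4\tau^2p/\delta+O(\sqrt p)$. So the right-hand side of \eqref{key} is at most a constant times $1+U$.

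\emph{Sufficiency.} Assume \eqref{growth}. In a space form, $(A,b)$ is admissible whenever $A>C+1$ and $|b|\le\inf U$. Killing fields with $A>0$ are helicoidal.

In $\E$, take $|a|\le\min\{1,\frac12\inf U\}$ and $b=a-2\tau\sqrt A/\delta$. If $\delta>0$, then $\kappa>0$ and $U$ is bounded by \eqref{growth}. So in all cases $A>\delta U^2$ for large $A$. From \eqref{Qe},
\[
v=a-\frac{2\tau U^2}{D+\sqrt A},\qquad D\le\sqrt A+\sqrt{|\delta|}\,U,\qquad
\frac{v^2D^2}{U^2}\le\frac{a^2D^2}{U^2}+4|\tau|D+\frac{4\tau^2U^2D}{D+\sqrt A}.
\]
Since $a^2D^2/U^2\le A/4+|\delta|$, for large $A$ we obtain
\[
\frac{Q}{U^2}+\kappa U^2\ \ge\ \frac A2-4|\tau|\sqrt{|\delta|}\,U+\frac{4\tau^2\sqrt A\,U^2}{2\sqrt A+\sqrt{|\delta|}\,U}.
\]
For large $A$ the right-hand side exceeds $C(1+|\tau|U)$ for every $U>0$. Indeed, the first term dominates if $\tau=0$ or $U\le\sqrt A$, while for $U\ge\sqrt A$ the last term is at least $4\tau^2\sqrt A\,U/(2+\sqrt{|\delta|})$. Thus $(A,b)$ is admissible. By \eqref{const}, $\rho^2+\kappa y^2=A+4\tau a\sqrt A-\delta a^2>0$. Hence $Y$ generates rotations of $\mathbb M^2(\kappa)$, and $X$ is helicoidal.

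Put $b_0(A)=-2\tau\sqrt A/\delta$ in $\E$, and $b_0(A)=0$ in a space form. The rotational field with angular velocity $\sqrt A$ has invariants $(A,b_0(A))$. For large $A$ it attains a given length $U(u_0)$ close to its axis, where, in $\E$, we have $D>0$. So the immersion given by $(A,b_0(A))$ is rotational. This proves (1).

\emph{Proof of (2).} We may assume $\ell>0$. We must join the given admissible pair to a pair $(A,b_0(A))$ with $A$ large. In a space form, decrease $|b|$ to $0$ and then increase $A$. In $\E$, regard $v$ as a function of $p$ on the closure $K$ of $U^2(I)$, and proceed in three steps.

First, $|v|$ attains its minimum on $K$ at some $p_*$, since $v$ is constant if $\tau=0$, and otherwise $|v|\to\infty$ if $p\to\infty$. If this minimum is positive, $v$ has constant sign on $K$. Keeping $A$ fixed, shift $b$ until $v(p_*)=0$. This decreases $|v|$ everywhere on $K$, so \eqref{adm} is preserved.

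Next, follow the path $(A,b)=(\delta p_*+d^2,\,-2\tau d/\delta)$, with $d$ increasing from its present value $D(p_*)$. Along it,
\[
D=\sqrt{d^2-\delta(p-p_*)},\qquad v=-\frac{2\tau\,(p-p_*)}{D+d}.
\]
For each $p\in U^2(I)$, $D$ increases and $|v|$ does not. So \eqref{adm} is preserved while $A\to\infty$.

Finally, once $A$ is large, $(A,b_0(A))$ is admissible by (1). Since $Q$ is concave in $b$, the whole segment from our pair to $(A,b_0(A))$ is admissible. After reparametrization at its corners, the resulting path is smooth.

\emph{Proof of (3).} For compact $I$, \eqref{growth} holds and the admissible set is open in $\R^2$. It is nonempty by (1) and connected by the proof of (2), and it meets each line $A=\mathrm{const}$ in an interval. Hence it is simply connected, and so diffeomorphic to $\R^2$.
\end{proof}

The condition $\inf U>0$ in (1) is needed, because a helicoidal field whose length is not bounded away from zero is rotational. The next example shows why all one-parameter groups must be allowed in (2).

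\begin{ex}\label{nil}
In the Heisenberg space $\mathbb E(0,\tau)$, with metric $dr^2+r^2d\theta^2+(dz-\tau r^2d\theta)^2$, the function $\rho$ is constant, and $X$ is helicoidal exactly when $\rho\ne0$. For $X=\partial_\theta+a\partial_z$ we have $\rho=1$ and $D=1-2a\tau+2\tau^2r^2$. Let $2a\tau>1$, and take a helicoidal surface with an orbit $u_0$ at which $D<0$ and $U'\neq0$. Since $|UU'|\le y|D|$, neither $y$ nor $D$ vanishes at $u_0$ during a bending. But $\rho D<0$ at the start, whereas $\rho D>0$ for every rotational field. So any bending to a rotation surface passes through a generator with $\rho=0$, which projects to a translation of the plane. Thus the deformation through \emph{helicoidal} surfaces described in \cite{COP}, whose formulas correspond to $\rho D>0$, is not available for these surfaces, even locally.
\end{ex}

\section{The number of parameters of a generic invariant surface}\label{s5}

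A simply connected homogeneous three-manifold is a space form, a space $\E$, or a Lie group with a left-invariant metric and $\dim G=3$; see \cite[Section 2]{MP}. For a fixed $X$, consider the profile curves $c:[0,1]\to N$ with $c'$ and $X$ independent. A property is \emph{generic} if it holds on an open dense set of such curves in the $C^\infty$ topology.

\begin{thm}\label{generic}
Let $N$ be a simply connected homogeneous three-manifold and $X$ a Killing field of non-constant length. If $\dim G=3$, assume that $\ad_X$ is not nilpotent. Then a generic $X$-invariant surface has finitely many asymptotic orbits and exactly
\[
\max\{2-j,\,0\}
\]
parameters, where $j$ is the number of values taken by $|X|$ on these orbits.
\end{thm}

The fields allowed form an open dense subset of $\g$, and the competing immersions may have any generator. Every $j$ occurs on a nonempty open set of curves: in \eqref{basic}, prescribe on a short interval a small function $\sigma$ with $j$ simple zeros.

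We use the following observation in all cases. Near a non-geodesic orbit, the local orbit space has orthogonal coordinates $(\varphi,z)$ with $\varphi=\log\omega$. A simple asymptotic orbit is a nondegenerate critical point of $z$ along the profile curve. By translating the curve near this point and changing its second derivative, we can \emph{move the orbit}: its position and the value of $\ell'$ vary freely by small amounts, and the other asymptotic orbits are not affected.

\subsection{The BCV-spaces and the space forms}
In a space form, the geodesic orbits and the zeros of $X$ lie on at most two curves. In $\E$ they lie on the set $\{y=0\}$, which consists of at most two fibres, and on $\{D=0\}$, which is a smooth surface where $y\ne0$. A generic profile curve avoids those curves and fibres. In $\E$, let $\vartheta$ be the angle from $X\times E_3$ to $\gamma'$. By \eqref{grad},
\begin{equation}\label{theta}
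\ell=Dy\sin\vartheta,\qquad D'=-\delta y\cos\vartheta .
\end{equation}
By Thom's transversality theorem, applied to the hypersurfaces $\{D=0\}$ and $\{\sin\vartheta=0\}$ of the space of $1$-jets (or to $\{\sin\sigma=0\}$ in a space form), generically all asymptotic orbits are interior and simple. By moving the non-geodesic ones, we may also assume that $|X|$ takes distinct values on them. Tildes will refer to an invariant immersion close to $f$.

\emph{Case 1: no orbit is geodesic.} If $j\le1$, apply Theorems~\ref{two} and~\ref{one}. Otherwise let $u_1,u_2$ be asymptotic orbits, and put $p_i=U(u_i)^2$. By \eqref{ellQ},
\[
\tilde\ell^2-\ell^2=T(U^2),\qquad T(p):=Q(p;\tilde A,\tilde b)-Q(p;A,b).
\]
This is nonnegative at $u_i$ and nonpositive at the nearby zero of $\tilde\ell$. So $T$ vanishes at a point near $p_1$ and at a point near $p_2$. We claim that, generically, $(\tilde A,\tilde b)=(A,b)$.

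If $\tau=0$, which includes the space forms, $T$ is affine in $p$, hence zero. The polynomial $Q$ determines $(A,b)$ up to finitely many choices, and the claim follows by closeness.

If $\tau\ne0$, then \eqref{Qe} gives
\[
\partial_bQ=-2bD^2-\frac{4\tau}{\delta}D^3,\qquad
\partial_AQ=\frac A\delta-b^2-\frac{6\tau b}{\delta}D-\frac{\delta+8\tau^2}{\delta^2}D^2 .
\]
These polynomials in $D$ are linearly independent, unless $A=b=0$ and $\delta=-8\tau^2$. When they are independent, moving the two orbits shows that generically the differentials of $Q(p_1;\cdot)$ and $Q(p_2;\cdot)$ at $(A,b)$ are independent. The claim then follows from Taylor's formula. In the exceptional case,
\[
T(p)=\frac{\tilde A^2}{2\delta}-\tilde b\,\Big(\frac{4\tau}{\delta}\tilde D^3+\tilde b\tilde D^2\Big),\qquad \tilde D=\sqrt{\tilde A-\delta p}.
\]
For small $(\tilde A,\tilde b)$ the bracket takes different values near $p_1$ and near $p_2$. Hence $\tilde b=0$, and then $\tilde A=0$.

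The claim gives $\tilde\Gamma=\Gamma$ and $\tilde\ell^2=\ell^2$. As $\ell$ has finitely many zeros, closeness gives $\tilde\ell=\ell$. So $\tilde\sigma=\sigma$, and $f$ is rigid.

\emph{Case 2: some orbit $u_0$ is geodesic.} Then $N=\E$ and $D$ has a simple zero at $u_0$. So $u_0$ is an isolated critical point of $U^2=(A-D^2)/\delta$. The function $\tilde D$ has a zero near $u_0$, which is also a critical point of $U^2$ and therefore equals $u_0$. It follows that $\tilde A=A$ and, by closeness, $\tilde D=D$ on $I$. By \eqref{theta},
\[
\tilde y^2\sin^2\tilde\vartheta=R_{\tilde b}:=U^2-\Big(\tilde b+\frac{2\tau}{\delta}D\Big)^2-\frac{D'^2}{\delta^2}.
\]
Thus $\tilde b$ determines $\tilde v$, $\tilde y$ and, by closeness, $\tilde\vartheta$. It therefore determines $(\tilde X,\tilde\gamma(u_0))$ up to an isometry preserving $E_3$, and then the congruence class of $\tilde f$.

The geodesic orbits are exactly those with $U^2=A/\delta$. So if $j=1$, all asymptotic orbits are geodesic, and $R_b>0$ on $I$. For $\tilde b$ near $b$, start from a pair $(\tilde X,\tilde q)$ with invariants $A,\tilde b$ and $\tilde D(\tilde q)=0$. Integrate the equation $\cos\tilde\vartheta=-D'(u)/(\delta\tilde y)$, giving $\sin\tilde\vartheta$ the sign of $\sin\vartheta$. Along the solution $\tilde D=D$ and $|\tilde X|=U$, and the solution is defined on $I$ because $R_{\tilde b}>0$. Different values of $\tilde b$ give non-congruent immersions, since $G$ preserves $(b,D)$ up to a common sign. Hence $f$ has exactly one parameter.

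If $j\ge2$, then $\sin\vartheta$ has a simple zero $u_1$. The function $R_{\tilde b}-R_b=-(\tilde b-b)(\tilde b-b+2v)$ is nonnegative at $u_1$ and nonpositive at the nearby zero of $\sin\tilde\vartheta$. If $v(u_1)\neq0$, these two facts force $\tilde b=b$. If $v(u_1)=0$, the first one does. So $f$ is rigid. This proves Theorem~\ref{generic} when $\dim G\ge4$.

\subsection{Orbit spaces without symmetry}
When $\dim G=3$ we no longer have two first integrals. We use instead a criterion which does not require homogeneity.

\begin{prop}\label{asym}
Let $N$ be arbitrary, and suppose that $X\in\g$ has the following properties:
\begin{enumerate}
\item[(i)] the set $\{\nabla_XX=0\}$ is a submanifold of dimension at most one;
\item[(ii)] $\Ric(e_1,e_2)\neq0$ on a dense open set $N_0$;
\item[(iii)] no local Killing field $L$ of the orbit space satisfies $L\varphi=1$.
\end{enumerate}
Then the conclusion of Theorem~\ref{generic} holds for $X$.
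\end{prop}

\begin{proof}
Generically there are no geodesic orbits, and the asymptotic orbits are interior and simple. By moving them, we may assume that they lie in $N_0$, have distinct values of $\omega$, and are nondegenerate; here we use \eqref{ricci}. These conditions are open. By Theorems~\ref{two} and~\ref{one}, it remains to prove generic rigidity when there are two consecutive asymptotic orbits $u_1<u_2$.

Near a point of $N_0$, the map $(\mu,q)\mapsto[e^\mu X,q]$, with $q$ in the local orbit space, gives coordinates on $\Pp$. Indeed, a vector $(\dot\mu,\dot q)$ in the kernel of its differential comes from some $Z\in\g$ with $[Z,X]=\pm\dot\mu X$. This $Z$ projects to a Killing field of the orbit space, with value $\dot q$ at $q$, such that $Z\varphi=\pm\dot\mu$ and $Zk=0$. By (iii), $\dot\mu=0$. Then $\dot q=0$, because $d\varphi$ and $dk$ are independent on $N_0$ by \eqref{ricci}.

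The levels of $\mu$ are tangent to $e_1$ and $e_2$. In the notation of the proof of Theorem~\ref{one}, we have $F_s=0$, $F_z\cdot V\ne0$ and $F_{ss}\neq0$ at $\Gamma(u_i)$, so $\mathcal S$ is transverse to these levels. Therefore the family given by that theorem across $u_i$ consists of unit speed curves $\gamma^i_\mu$ with generator $e^\mu X$, that is, with $\varphi(\gamma^i_\mu)=\log U-\mu$. They extend over compact parts of $(u_1,u_2)$ by \eqref{ode}. Let $\Lambda_i=\partial_\mu\gamma_\mu^i|_{\mu=0}$, taken in the orbit space.

Suppose that $\Lambda_1(u_*)\ne\Lambda_2(u_*)$ for some $u_*\in(u_1,u_2)$ with $\gamma(u_*)\in N_0$. An invariant immersion close to $f$ belongs to both families, so $\gamma^1_\mu(u_*)=\gamma^2_\mu(u_*)$ for a small $\mu$. This forces $\mu=0$, and $f$ is rigid by the last part of Theorem~\ref{one}. Our supposition is an open condition by Lemma~\ref{BB}. We now show that it is dense.

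Take a short interval $I'\subset(u_1,u_2)$ near $u_1$, so that $\gamma(I')\subset N_0$ and $U'\neq0$ on $I'$. Let $L$ be the field on the orbit space with $L\varphi=1$ and $Lk=0$. By (iii), after a small perturbation of the curve we have $\langle\nabla_{\gamma'}L,\gamma'\rangle\not\equiv0$ on $I'$. On the other hand $\langle\nabla_{\gamma'}\Lambda_1,\gamma'\rangle=0$, since the curves have unit speed, and $d\varphi(\Lambda_1)=-1$. Hence $\Lambda_1\not\equiv-L$, and after shrinking $I'$ we have $dk(\Lambda_1)\ne0$ on it. Let $u_*$ be the right endpoint of $I'$.

Over $I'$ the curve is a graph $z(\varphi)$ with $z'=B\tan\sigma$, where $B(\varphi,z)\ne0$ depends only on the metric. Write $\Lambda_1=-\partial_\varphi+\eta\,\partial_z$. Along the family, $k\cos\sigma=U'/U$ is independent of $\mu$. Differentiating in $\mu$, we find
\[
\eta'=h\,dB(\Lambda_1)+B\Big(h+\frac1h\Big)\frac{dk(\Lambda_1)}{k}=:\Psi(\varphi,z,z',\eta),\qquad h=\frac{z'}B .
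\]
In particular $\Psi_{z'z'}=2\,dk(\Lambda_1)/(kBh^3)\neq0$ on $I'$. We argue as for Legendre's condition in the calculus of variations. Replace $z$ by $z+\varepsilon m^{-1}\chi(\varphi)\sin m\varphi$, where $\chi\not\equiv0$ is supported inside $\varphi(\gamma(I'))$. This changes neither $\Lambda_1$ before $I'$ nor $\Lambda_2$ after $I'$. At $\varepsilon=0$, an integration by parts shows that $\partial_\varepsilon\eta=O(1/m)$. Consequently, at the endpoint $u_*$,
\[
\partial_\varepsilon^2\eta=\int P\,\Psi_{z'z'}\,\chi^2\cos^2m\varphi\;d\varphi+O(1/m),
\]
where $P>0$ is the integrating factor of the linearized equation. For a fixed large $m$ this is not zero. So arbitrarily small values of $\varepsilon$ change $\Lambda_1$ at that endpoint, and not $\Lambda_2$. This proves density.
\end{proof}

\subsection{Lie groups with three-dimensional isometry group}
To finish the proof of Theorem~\ref{generic}, we verify (i)--(iii) when $\dim G=3$. The Killing fields are right-invariant. In a left-invariant frame, the value of $X$ at $q$ is $Y=\operatorname{Ad}_{q^{-1}}X$, and $\langle\omega\nabla\omega,Z\rangle=\langle Y,[Y,Z]\rangle$. We use Milnor's normal forms \cite{Mi}, as presented in \cite[Section 2]{MP}.

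If the group is unimodular, there is an orthonormal basis in which $[Y,Z]=S(Y\times Z)$, with $S=\operatorname{diag}(\lambda_i)$, and $\Ric=\operatorname{diag}(r_i)$. The $\lambda_i$ are distinct and the $r_i$ are not all equal, since otherwise $\dim G\ge4$. Our hypothesis means that $\operatorname{tr}\ad_X^2\ne0$. On the corresponding level surface of the Killing form, $\ad_Y$ has rank two, so the adjoint orbit $\mathcal O$ of $X$ is a component of this surface. The vector $Z=\omega\nabla\omega=SY\times Y$ vanishes only on the coordinate axes, hence at finitely many points of $\mathcal O$. Moreover,
\[
\Ric(Z,Y\times Z)=Y_1Y_2Y_3\,\big[\,|Y|^2\det(\lambda_i,1,\lambda_ir_i)-\langle Y,SY\rangle\det(\lambda_i,1,r_i)\,\big].
\]
If this homogeneous polynomial vanished on $\mathcal O$, it would vanish identically, and both determinants would be zero. Then $r_i=c_0+c_1\lambda_i$, and $c_1=0$ by Vandermonde's determinant, a contradiction. By analyticity, (i) and (ii) hold.

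If the group is not unimodular, then, up to scale, its Lie algebra is $\R^2\rtimes_M\R$ with the standard inner product and
\[
M=\begin{pmatrix}1+\alpha&-(1-\alpha)\beta\\(1+\alpha)\beta&1-\alpha\end{pmatrix},\qquad\alpha,\beta\ge0 .
\]
The eigenvalues of $\Ric$ on $\R^2$ are $-2\pm2\alpha(1+\beta^2)$. The values $\alpha=0$ and $\alpha=1$ give $\mathbb H^3$ and $\mathbb E(-4,\beta)$, which are excluded. So these eigenvalues are distinct and $M$ is invertible. Our hypothesis means that the last component $Y_3$ of $X$ is not zero, and then $\mathcal O$ is the plane $\{(w,Y_3):w\in\R^2\}$. The vector $\omega\nabla\omega=(Y_3M^{T}w,-\langle w,Mw\rangle)$ vanishes only at $w=0$. As $w\to0$ along suitable rays, $(e_1,e_2)$ tends to an orthonormal basis of $\R^2$ with any prescribed first vector. Hence $\Ric(e_1,e_2)\not\equiv0$, and again (i) and (ii) hold.

In both cases $\mathcal O$ is a closed subset of $\g$, so $\omega=|Y|$ attains a minimum on it. With the quotient metric, $\mathcal O$ is an analytic surface which is locally the orbit space. By Nomizu's theorem \cite{No}, a local Killing field on a simply connected analytic Riemannian manifold extends globally. A field $L$ as in (iii) would thus extend to the universal cover of $\mathcal O$ and satisfy $L\varphi=1$ everywhere, which is impossible at a minimum of $\varphi$. So (iii) holds, and Theorem~\ref{generic} is proved. \qed

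\medskip
We close with an example in which Bour's deformation fails even locally.

\begin{ex}
In $\R^3$, take a screw motion of nonzero pitch and, starting off the axis, solve the first equation of \eqref{basic} with $\sigma(u)=e^{-1/u^2}\sin(1/u)$. Every interval $[-\varepsilon,\varepsilon]$ contains simple asymptotic orbits with different values of $U$. As in Case 1 above, a nearby invariant immersion has $(\tilde A,\tilde b)=(A,b)$ and $\tilde\ell^2=\ell^2$. All zeros of $\ell$ other than $0$ are simple, so smoothness and closeness give $\tilde\ell=\ell$. Thus every narrow strip around the helix $u=0$ is rigid. By Theorem~\ref{global} it is nevertheless isometric to a rotation surface.
\end{ex}

\end{document}
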